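\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\HFhat}{\widehat{HF}}
\newcommand{\Is}{I^{\#}}
\newcommand{\ep}{\epsilon}

\title[Surgeries on L-space knots in positive characteristic]{Framed instanton homology of surgeries on\\ L-space knots in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a knot with an instanton L-space surgery over a field of characteristic other than two, we compute the $\Z/4$-graded framed instanton homology of every rational surgery over that field. In particular, no surgery on a torus knot or a Berge knot has odd torsion. In characteristic two the answer is different, and we compute the dimensions for all surgeries on torus knots and algebraic knots. The proofs rest on adjunction inequalities for framed instanton cobordism maps in every characteristic. The one in characteristic two also applies to non-orientable surfaces.
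\end{abstract}
\maketitle

\section{Introduction}
Floer homology is one of the main sources of information about Dehn surgery, and the instanton theory stands out for its relation to representations of the fundamental group. Kronheimer and Mrowka conjectured that, with complex coefficients, the framed instanton homology $\Is(Y)$ is isomorphic to the Heegaard Floer homology $\HFhat(Y)$ \cite{KM-excision}. Both groups are defined over the integers, but most computations on the instanton side are made over $\C$, because they use eigenspace decompositions and an adjunction inequality proved in characteristic zero. The coefficients do matter: Bhat found $2$-torsion in $\Is$ of the Poincar\'e sphere \cite{Bhat}.

This article proves adjunction inequalities over every field and uses them to study surgeries on L-space knots.

Let $\F$ be a field. A rational homology sphere $Y$ is an \emph{L-space over $\F$} if $\dim \Is(Y;\F)=|H_1(Y;\Z)|$, and a knot in $S^3$ is an \emph{L-space knot over $\F$} if some positive surgery on it is one. A knot with a positive lens space surgery is an L-space knot over every field. We record the absolute $\Z/4$-grading by the polynomial
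\[
P(Y)=\sum_{j\in\Z/4} \dim \Is_j(Y;\F)\,t^j\ \in\ \Z[t]/(t^4-1),
\]
and for $k\geq 0$ we put $[k]=1+t^2+\dots+t^{2(k-1)}=\lceil k/2\rceil+\lfloor k/2\rfloor t^2$. Unless stated otherwise, a slope $p/q$ is in lowest terms with $q\geq1$. The main result is the following formula.

\begin{theorem}\label{main}
Let $\F$ be a field of characteristic other than $2$, and let $K$ be a non-trivial L-space knot over $\F$. Put $N=2g(K)-1$. Then for every $p/q\in\Q$,
\begin{equation}\label{eq:main}
P(S^3_{p/q}(K))=\begin{cases}
[qN-p]+t^3[qN] & p/q<0,\\
(t^2+t^3)[N] & p/q=0,\\
[qN]+t\,[qN-p] & 0<p/q\leq N,\\
1+[p-1] & p/q\geq N.
\end{cases}
\end{equation}
\end{theorem}

Lidman, Pinz\'on-Caicedo and Scaduto proved this for $\F=\C$ and $q=1$, with the grading reduced mod $2$ \cite[Theorem 1.1]{LPS}. They obtained the mod $4$ grading of the integral surgeries when $K$ has a lens space surgery. Baldwin and Sivek extended the mod $2$ statement over $\C$ to rational slopes \cite[Theorem 1.18]{BS-conc}. Over an arbitrary field, Li and Ye \cite[Theorem 1.1]{LY-fields} showed that for each knot there are integers $r_\F(K)$ and $\nu^\#_\F(K)$ with
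\begin{equation}\label{eq:LY}
\dim\Is(S^3_{p/q}(K);\F)=q\,r_\F(K)+|p-q\,\nu^\#_\F(K)|\qquad\text{whenever } p/q\neq\nu^\#_\F(K).
\end{equation}
Away from characteristic $2$ they bounded $\nu^\#_\F$ for knots of genus one, and they asked whether the two integers always take the same values as over $\C$.

Theorem \ref{main} answers their question positively for L-space knots over $\F$ of any genus. Its mod $4$ content is new over $\C$ as well: the last line of \eqref{eq:main} gives a positive answer to \cite[Question 5.4]{LPS} for every L-space that is surgery on a knot in $S^3$. Letting $\F$ vary gives an integral statement.

\begin{corollary}\label{integral}
Let $K$ be a non-trivial knot with a positive lens space surgery. For every $r\in\Q$, the module $\Is(S^3_r(K);\Z[\frac12])$ is free, with graded rank given by \eqref{eq:main}. For $r\neq 0$ there is an isomorphism of $\Z/2$-graded modules
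\[
\Is(S^3_r(K);\Z[\tfrac12])\cong\HFhat(S^3_r(K);\Z[\tfrac12]).
\]
\end{corollary}

By Bhat's example, Theorem \ref{main} is false in characteristic $2$. For torus knots we can say what replaces it. Define $o(a,b)$, for coprime integers $a,b\geq0$, by
\begin{equation}\label{eq:o}
o(1,0)=0,\qquad o(a,b)=o(b,a),\qquad o(a,b+a)=o(a,b)+\begin{cases}1& a\text{ odd},\\ 0& a\text{ even}.\end{cases}
\end{equation}
This counts the squares of odd side when the Euclidean algorithm cuts an $a\times b$ rectangle into squares.

\begin{theorem}\label{torus}
Let $K=T_{a,b}$ be a positive torus knot, and put $M=ab-o(a,b)$. Then
\begin{equation}\label{eq:two}
\dim\Is(S^3_{p/q}(K);\F_2)=\begin{cases} qM+|p-qM| & p/q\neq M,\\ M+2 & p/q=M.\end{cases}
\end{equation}
\end{theorem}

So for a non-trivial positive torus knot the torsion in $\Is(S^3_r(K);\Z)$ is a $2$-group, and it vanishes exactly when $r>M$. For example, $M=4g$ for $T_{2,2g+1}$, $M=8$ for $T_{3,4}$, and $M=12$ for $T_{3,5}$. Theorem \ref{cables} extends the formula to all algebraic knots. The invariant $\nu^\#_{\F_2}$ was found independently by Ghosh and Miller Eismeier, who call it $M$ and place it between $ab-a-b$ and $ab-2$ for $T_{a,b}$ \cite{GME}. Our proof does not use their results. We do not determine $M$ for other L-space knots, and we do not know whether every L-space knot over $\C$ is one over all fields.

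In outline, Theorem \ref{main} is proved as follows. The computation over $\C$ bounds the dimensions over $\F$ from below. The surgery exact triangle gives the same bound from above, provided that the trace of $n$-surgery induces the zero map over $\F$ for $n\geq N$. The triangles then reduce the mod $4$ gradings to those of a single surgery, which we find from Floer's original instanton homology. The vanishing that is needed is a case of the next theorem, in which $\nu$ specifies a bundle.

\begin{theorem}\label{adjunction}
Let $(W,\nu)$ be a connected cobordism. Let $\Sigma\subset W$ be a smoothly embedded closed connected surface with normal Euler number $e$, and put $h=\dim H_1(\Sigma;\Z/2)$. The map $\Is(W,\nu)$ is zero over $\F$ in each of the following cases.
\begin{enumerate}
\item $\operatorname{char}\F\neq2$, the surface $\Sigma$ is orientable of genus $g\geq1$, and $e\geq 2g-1$.
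\item $\operatorname{char}\F=2$ and $e\geq 2h+1$.
\item $\operatorname{char}\F=2$, the intersection number $\nu\cdot\Sigma$ is odd, and $e\geq 2h-1$.
\end{enumerate}
\end{theorem}

Over $\C$, case (1) is a form of the adjunction inequality of Kronheimer and Mrowka \cite{KM-surfaces}, carried over to $\Is$ in \cite{BS-lspace}. Cases (2) and (3) resemble the bound of Ozsv\'ath, Stipsicz and Szab\'o for their invariant $\upsilon$ \cite{OSS}. The second inequality below answers a question from \cite{GME}.

\begin{corollary}\label{genus}
Suppose that $K$ bounds a smooth orientable surface of genus $g\geq1$ in $B^4$. Then $|\nu^\#_\F(K)|\leq 2g-1$ if $\operatorname{char}\F\neq2$, and $|\nu^\#_{\F_2}(K)|\leq 4g$.
\end{corollary}

\subsection*{Organization}
Section \ref{sec:background} collects the facts about instanton homology that we use. Theorem \ref{adjunction} and Corollary \ref{genus} are proved in Section \ref{sec:adjunction}. The dimensions in Theorem \ref{main} are computed in Section \ref{sec:dim} and the gradings in Section \ref{sec:mod4}. Section \ref{sec:two} treats characteristic two and can be read directly after Section \ref{sec:adjunction}.

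\section{Background on Framed Instanton Homology}\label{sec:background}
We use the construction in \cite{Scaduto}, which works over any commutative ring. Three- and four-manifolds are smooth, compact, connected and oriented.

\subsection{Cobordism maps}
Let $Y$ be a closed $3$-manifold and $\omega\subset Y$ an unoriented closed $1$-manifold, dual to $w_2$ of an $SO(3)$-bundle. The group $\Is(Y,\omega)$ is the homology of a finitely generated free complex. It has an absolute $\Z/2$-grading and a relative $\Z/4$-grading. If the bundle is trivial we write $\Is(Y)$, and the $\Z/4$-grading is absolute. We have $\Is(S^3)=\Z_{(0)}$, and $\chi(\Is(Y))=|H_1(Y;\Z)|$ for a rational homology sphere. For a lens space, $\Is$ is free abelian and lies in even degrees \cite[Corollaries 1.2 and 1.4]{Scaduto}.

A cobordism $(W,\nu):(Y,\omega)\to(Y',\omega')$, with a path joining the basepoints, induces a homogeneous map $\Is(W,\nu)$. These maps are defined and functorial up to sign. Up to isomorphisms of its source and target, $\Is(W,\nu)$ depends on $\nu$ only through the dual class in $H^2(W;\Z/2)$. (See \cite[Section 2]{LY-fields} for the finer dependence.) Hence this class determines whether the map is zero and whether it is onto. Put
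\[
d(W)=-\tfrac32\big(\chi(W)+\sigma(W)\big)+\tfrac12\big(b_1(Y')-b_1(Y)\big).
\]
The degree of $\Is(W,\nu)$ is $d(W)$ mod $2$. If $\nu$ is closed, then by \cite[Proposition 7.1]{Scaduto}
\begin{equation}\label{eq:degree}
\deg \Is(W,\nu)\equiv d(W)+2\,\nu\cdot\nu\pmod 4.
\end{equation}

Over a field we use two more properties; see \cite[Section 7]{Scaduto} and \cite[Section 5]{KM-unknot}.
\begin{itemize}
\item \emph{Duality.} The space $\Is(-Y,\omega)$ is dual to $\Is(Y,\omega)$. Reading $W$ as a cobordism $-Y'\to -Y$ transposes its map.
\item \emph{K\"unneth formula.} Excision gives $\Is(Y\#Y',\omega+\omega')\cong\Is(Y,\omega)\otimes\Is(Y',\omega')$. Up to signs, the sum $W\bowtie W'$ of two cobordisms along their base paths induces the tensor product of their maps.
\end{itemize}

If $X$ is a $4$-manifold with connected boundary, removing a ball gives a cobordism $S^3\to\partial X$. Let $[X,\nu]\in\Is(\partial X,\partial\nu)$ be the image of the generator of $\Is(S^3)$.

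\begin{lemma}\label{embed}
Work over a field. Let $X$ be a handlebody with handles of index at most $2$, embedded in $W$ compatibly with orientations. If $[X,\nu|_X]=0$, then $\Is(W,\nu)=0$.
\end{lemma}
\begin{proof}
Since $X$ is a neighborhood of a $2$-complex, its complement is connected and we may isotope it off the base path. Join $X$ to the incoming end $Y$ by an arc. Then $W$ begins with the cobordism $(Y\times[0,1])\bowtie(X\setminus B^4)$, whose map is zero by the K\"unneth formula.
\end{proof}

With rational coefficients, a class $\alpha\in H_2(W;\Q)$ gives a map $\Is(W,\nu;\alpha)$, defined by evaluating Donaldson's class $\mu(\alpha)$ on the $2$-dimensional moduli spaces. It is linear in $\alpha$, is compatible with composition, and has degree $\deg\Is(W,\nu)-2$. On a product cobordism it is the operator $\mu(\alpha)$. Let $E\subset\CPbar$ be the exceptional sphere. We need the first term of the blow-up formula:
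\begin{equation}\label{eq:blowup}
\Is(W\#\CPbar,\nu+E;\alpha+kE)=\pm k\,\Is(W,\nu),\qquad \alpha\in H_2(W;\Q).
\end{equation}
See \cite{Kotschick,FS}, and \cite{BS-lspace} for the setting of cobordisms. The formula is local. For a long neck, the moduli space on the left consists of one $2$-sphere of gluing parameters for each isolated instanton on the right, and $\mu(E)$ and $\mu(\alpha)$ evaluate to $\pm1$ and $0$ on that sphere.

\subsection{Exact triangles}
Let $K\subset Y$ be a knot with meridian $\mu_K$. Label its framings by integers, so that adding a meridian adds $1$, and write $Y_n$ for the surgery with framing $n$.

\begin{theorem}[Floer; see {\cite[Theorem 2.1, Sections 3 and 7.5]{Scaduto}}]\label{triangle}
For $\omega\subset Y\setminus K$ and any coefficients, there is an exact triangle
\[
\cdots\to\Is(Y,\omega)\to\Is(Y_n,\omega+\mu_K)\to\Is(Y_{n+1},\omega)\to\Is(Y,\omega)\to\cdots
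\]
whose maps are induced by $2$-handle cobordisms. On the first cobordism, $\nu$ is the union of $\omega\times[0,1]$ and the cocore. The union of two consecutive cobordisms is the third, with its orientation reversed, blown up once. The bundle is non-trivial on the exceptional sphere.
\end{theorem}

The degrees are found as in \cite[Section 7.5]{Scaduto} and \cite[Section 5]{LPS}.

\begin{lemma}\label{degrees}
\emph{(a)} Let $K\subset S^3$. Three slopes at pairwise distance one, taken in increasing cyclic order, give an exact triangle with trivial bundles. If $p/q$ is followed by $p'/q'$, with signs chosen so that $p'q-pq'=1$, then the cobordism $W$ between them has intersection form $\langle -pp'\rangle$ and its map has degree $d(W)+2pp'$.

\emph{(b)} Let $K\subset Y$ be null-homologous, with Seifert framing $0$. There is an exact triangle $\Is(Y)\to\Is(Y_0)\to\Is(Y_1)\to\Is(Y)$ whose maps have degrees $3$, $2$, $2$.
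\end{lemma}
\begin{proof}
(a) Exactly one of the three numerators is even. Apply Theorem \ref{triangle} to the core of one filling, with $\omega$ either empty or $\mu_K$, chosen so that the bundle on the even surgery is trivial. The other two surgeries are $\Z/2$-homology spheres.

The cobordism $W$ is the union of the thickened knot exterior and a $4$-ball, whose boundary is made of the two filling solid tori. So $H_1(W)=0$, and $H_2(W)$ is generated by a Seifert surface capped off in the ball along a $(p,\pm p')$ torus knot. Its square is $-pp'$, where the sign is fixed by the trace of an integral surgery. Thus two of the three cobordisms are spin, and by \eqref{eq:degree} their maps have degree $d(W)$. The union of the non-spin cobordism with the next one is a blow-up of a spin manifold, and $\nu$ meets the exceptional sphere an odd number of times. So $\nu\cdot\nu$ is odd on this union, and hence on the non-spin cobordism.

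(b) Take $\omega=\mu_K$. The first two cobordisms are traces of $0$-framed null-homologous knots, the second one reversed, so they are spin. The values of $d$ are $-1,-2,0$, and $\nu\cdot\nu$ is odd on the third cobordism as in (a).
\end{proof}

For the unknot $U$, part (b) gives $\Is(S^1\times S^2)=\Z_{(2)}\oplus\Z_{(3)}$, with generator $v_-=[D^2\times S^2]$ in degree $3$. The class $v_+=[S^1\times D^3]$ has degree $2$. It generates in that degree, since a cancelling $2$-handle sends it to the generator of $\Is(S^3)$. The non-trivial bundle on $S^1\times S^2$ has no flat connections, so its framed instanton homology is zero.

\subsection{Relation to Floer's groups}
For a homology sphere $Y$, let $I(Y)$ be Floer's $\Z/8$-graded instanton homology. Fr\o yshov's reduced group $\widehat I(Y)$ is a graded subquotient of it. If $\omega$ meets some closed orientable surface in $Y$ an odd number of times, the pair $(Y,\omega)$ is called admissible, and there is a relatively $\Z/8$-graded group $I(Y)_\omega$. We normalize its degree $4$ operator $\mu(\mathrm{pt})$ to have eigenvalues $\pm2$.

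\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.7]{Scaduto}}]\label{scaduto}
Use coefficients in a field of characteristic other than $2$.
\begin{enumerate}
\item If $Y$ is a homology sphere, then $P(Y)=1+(1+t^3)Q$, where $Q$ is the mod $4$ Poincar\'e polynomial of a graded subspace of $\widehat I(Y)$.
\item If $(Y,\omega)$ is admissible, then $\Is(Y,\omega)\cong\ker(\mu(\mathrm{pt})^2-4)\otimes H_*(S^3)$ as relatively $\Z/4$-graded spaces. The kernel is taken in four consecutive gradings of $I(Y)_\omega$.
\item The Poincar\'e sphere has $P=1$.
\end{enumerate}
\end{theorem}

\section{The Adjunction Inequalities}\label{sec:adjunction}
By Lemma \ref{embed}, it is enough to prove Theorem \ref{adjunction} for a disk bundle over $\Sigma$. We first use connected sums to reduce to the torus and the projective plane. The reduction adapts Baldwin and Sivek's proof that $\nu^\#$ is a quasi-morphism \cite[Section 5]{BS-conc}. The description of circle bundles by connected sums of knots is familiar from Heegaard Floer theory \cite{OS-integer}. Coefficients are in a field $\F$ unless stated otherwise.

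\subsection{Traces and connected sums}
Let $K\subset Y$ be null-homologous mod $2$, and let $X_n:Y\to Y_n$ be the trace of surgery. For $\ep\in\Z/2$, give $X_n$ the bundle dual to $\ep$ times the cocore. This bundle is trivial on $Y$, and its $w_2$ takes the value $\ep$ on a mod $2$ spanning surface of $K$ capped off with the core. These two properties characterize it. The cobordism $X_n$ and its reverse $-X_n$ induce maps
\[
F^\ep_n(K):\Is(Y)\to\Is(Y_n,\ep\mu_K),\qquad H^\ep_n(K):\Is(Y_n,\ep\mu_K)\to\Is(Y).
\]

\begin{lemma}\label{zero-onto}
$F^\ep_n(K)=0$ if and only if $H^{\ep+1}_{n+1}(K)$ is onto.
\end{lemma}
\begin{proof}
Take $\omega=(\ep+1)\mu_K$ in Theorem \ref{triangle}. The bundle on $Y$ is trivial, the map leaving $\Is(Y)$ is $F_n^\ep$, and the map entering it is $H_{n+1}^{\ep'}$ for some $\ep'$. The exceptional sphere of the composite is the union of the two cores. It is homologous mod $2$ to the sum of the two capped-off surfaces, so $\ep+\ep'=1$. The lemma now follows from exactness.
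\end{proof}

For a knot in $S^3$, the triangle for $(\infty,n,n+1)$ with trivial bundles is the one with $\ep\equiv n \pmod 2$.

Given $K\subset Y$ and $K'\subset Y'$, label the framings of $K\#K'\subset Y\#Y'$ so that the sum of the framings $n$ and $n'$ is $n+n'$.

\begin{lemma}\label{sum}
If $H_n^\ep(K)$ and $H_{n'}^{\ep'}(K')$ are onto, then so is $H^{\ep+\ep'}_{n+n'}(K\#K')$.
\end{lemma}
\begin{proof}
The cobordism $X_n(K)\bowtie X_{n'}(K')$ is the trace of the split link $K\sqcup K'$. Its reverse induces a surjection onto $\Is(Y\#Y')$, by the K\"unneth formula. After sliding $K$ over $K'$, this cobordism becomes $X_{n+n'}(K\#K')$ followed by a $2$-handle. The capped-off surface of $K\#K'$ is homologous mod $2$ to the sum of those of $K$ and $K'$, so $w_2$ takes the value $\ep+\ep'$ on it. The surjection therefore factors through $H^{\ep+\ep'}_{n+n'}(K\#K')$.
\end{proof}

\begin{lemma}\label{monotone}
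If $F_n^\ep(K)=0$, then $F_{n+1}^\ep(K)=0$ and $F_{n+2}^{\ep+1}(K)=0$.
\end{lemma}
\begin{proof}
The map $F_0^1(U)$ is zero because its target is zero. The maps $F_1^0(U)$ and $F_1^1(U)$ are zero because they are endomorphisms of $\Is(S^3)$ of odd degree. By Lemma \ref{zero-onto}, the maps $H_1^0(U)$, $H_2^1(U)$ and $H_{n+1}^{\ep+1}(K)$ are onto. By Lemma \ref{sum}, so are $H_{n+2}^{\ep+1}(K)$ and $H_{n+3}^{\ep}(K)$. Now apply Lemma \ref{zero-onto} again.
\end{proof}

Let $D(\Sigma,e)$ be the disk bundle over $\Sigma$ with oriented total space and Euler number $e$. Its restriction to the complement of an open disk in $\Sigma$ is $\natural^h(S^1\times D^3)$. The rest is a $2$-handle, attached along the boundary
\[
K_\Sigma\subset\#^h(S^1\times S^2)
\]
of the zero section; see \cite[Section 4.6]{GS}. The knot $K_\Sigma$ is null-homologous mod $2$. We label its framings by the resulting Euler numbers. Then $K_{\Sigma\#\Sigma'}=K_\Sigma\#K_{\Sigma'}$, compatibly with the labels.

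\subsection{The torus}

\begin{proposition}\label{base-torus}
If $\operatorname{char}\F\neq2$, then $F_1^0(K_{T^2})=0$ and $F_1^1(K_{T^2})=0$.
\end{proposition}
\begin{proof}
Write $Y(r_1,r_2,r_3)$ for surgery on the Borromean rings $L_1\cup L_2\cup L_3$. The knot $K_{T^2}$ is $L_3\subset Y(0,0,\infty)$, with its usual framings. Let $T_n\subset X_n$ be a genus one Seifert surface of $L_3$ capped off with the core.

We first compute the target. For $r_1,r_2\in\{\infty,1\}$, the manifold $Y(r_1,r_2,1)$ is $S^3$ or the Poincar\'e sphere, and so has $P=1$. In the triangle of Lemma \ref{degrees}(b) for $L_1$, the third map has degree $2$ and must vanish. Thus $P(Y(0,r_2,1))=t^2+t^3$ for $r_2\in\{\infty,1\}$. A map of degree $2$ between two such groups also vanishes, and the triangle for $L_2$ gives
\begin{equation}\label{eq:nil}
P(Y(0,0,1))=(t^2+t^3)^2=1+2t+t^2.
\end{equation}
This holds over every field of characteristic other than $2$. Hence the torsion subgroup of $\Is(Y(0,0,1);\Z)$ is a $2$-group.

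Next consider $F_1^1$. Its bundle is represented by $\nu=T_1$, so it has degree $3$ by \eqref{eq:degree}. The source has basis $v_\pm\otimes v_\pm$. The element $v_+\otimes v_+$ has degree $0$, and so it maps to zero by \eqref{eq:nil}. An element $v_-\otimes v_\pm$ is in the image of the trace $Y(\infty,0,\infty)\to Y(0,0,\infty)$ of $L_1$. In $Y(\infty,0,\infty)$ the knot $L_3$ is an unknot in a ball. So the union of this trace with $X_1$ contains a sphere of square $1$, and its map is zero by Lemma \ref{embed} and the vanishing of $F_1^\ep(U)$. The same argument applies to $v_\pm\otimes v_-$. Thus $F_1^1=0$.

Finally consider $F_1^0$, at first over $\Q$. By Theorem \ref{triangle}, the blow-up $X_1\#\CPbar$ is $X_0$ followed by a cobordism from $Y(0,0,0)=T^3$. Here $[T_0]=[T_1]-[E]$ for a suitable orientation of $E$. By \eqref{eq:blowup},
\[
F_1^0=\pm\Is(X_1\#\CPbar,E;T_0).
\]
The class $[T_0]$ is carried by a torus in $T^3$, and $E\cdot T_0$ is odd. So this map factors through the operator $\mu(T_0)$ on $\Is(T^3,\omega;\Q)$, where $(T^3,\omega)$ is admissible. The group $I(T^3)_\omega$ has two generators, whose degrees differ by $4$ \cite{BD}. By Theorem \ref{scaduto}(2), $\Is(T^3,\omega;\Q)$ is supported in two adjacent degrees. As $\mu(T_0)$ has degree $2$, it is zero. So $F_1^0=0$ over $\Q$.

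Over $\Z$, the map $F_1^0$ thus takes values in the torsion subgroup, which is a $2$-group. Its source is torsion-free, so the source over $\F$ is spanned by integral classes. It follows that $F_1^0=0$ over $\F$.
\end{proof}

\subsection{The projective plane}

\begin{proposition}\label{base-rp}
If $\operatorname{char}\F=2$, then $F_1^1(K_{\RP^2})=0$.
\end{proposition}
\begin{proof}
The real locus $\RP^2\subset\mathbb{CP}^2$ has normal Euler number $-1$. The complement of its tubular neighborhood is a tubular neighborhood of the conic $x^2+y^2+z^2=0$. Reversing orientation gives
\[
\CPbar=Z\cup D,\qquad Z=D(S^2,-4),\quad D=D(\RP^2,1).
\]
The zero section $S$ of $Z$ has class $2[E]$, and $[\RP^2]=[E]$ mod $2$. Put $L=\partial Z=S^3_{-4}(U)$, so that $\partial D=-L$.

The trace $X_1:S^1\times S^2\to -L$ has $d(X_1)=-2$, and $\Is(-L)$ lies in even degrees. So $F_1^1(v_-)=0$. Since $\RP^2$ has odd self-intersection, $\nu=\RP^2$ represents the non-trivial bundle on $D$. It remains to show that $F_1^1(v_+)=[D,\RP^2]$ is zero.

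Work over $\Z$. For $n\leq-2$, Lemma \ref{degrees}(a) gives an exact sequence
\[
0\to\Is(S^3)\to\Is(S^3_n(U))\xrightarrow{G_n}\Is(S^3_{n+1}(U))\to0,
\]
because the remaining map has odd degree. The first map has degree $2n$, and $G_n$ has degree $0$. Starting from $S^3_{-1}(U)=S^3$, we find that $\Is_2(S^3_{-3}(U))\cong\Z$ is generated by $F^1_{-3}(U)(1)$, and that $G_{-4}$ maps $\Is_2(L)$ isomorphically onto it.

Define
\[
z=\Is(Z\setminus B^4,\emptyset;S)(1)\in\Is_2(L;\Q).
\]
The union of $Z$ with the cobordism of $G_{-4}$ is $D(S^2,-3)\#\CPbar$. In it, $[S]=[S']-[E']$, where $S'$ is the zero section and $E'$ is the exceptional sphere. The bundle is trivial on $S$ and non-trivial on $E'$, so it is non-trivial on $S'$. By \eqref{eq:blowup}, we have $G_{-4}(z)=\pm F^1_{-3}(U)(1)$. Therefore $z$ is a generator of the lattice $\Is_2(L;\Z)$.

Now read $(D\setminus B^4,\RP^2)$ as a cobordism $L\to S^3$, and let $\phi:\Is(L;\Z)\to\Z$ be its map. Applying \eqref{eq:blowup} to $W=S^3\times[0,1]$ gives
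\[
\phi(z)=\pm\Is(W\#\CPbar,E;2E)(1)=\pm2.
\]
Since $\phi$ is homogeneous, it vanishes outside degree $2$. So $\phi$ is divisible by $2$. As $\Is(L;\Z)$ is free, the corresponding map over $\F$ is zero. By duality, $[D,\RP^2]=0$ over $\F$.
\end{proof}

\subsection{Arbitrary surfaces}

\begin{proof}[Proof of Theorem \ref{adjunction}]
Put $\ep=\nu\cdot\Sigma$. A tubular neighborhood of $\Sigma$ is $D(\Sigma,e)$, and its relative invariant is in the image of $F_e^\ep(K_\Sigma)$. By Lemma \ref{embed}, it suffices to show that this map is zero.

In case (1), Proposition \ref{base-torus} and Lemma \ref{zero-onto} show that $H_2^0(K_{T^2})$ and $H_2^1(K_{T^2})$ are onto. By Lemma \ref{sum}, so are $H_{2g}^0(K_\Sigma)$ and $H_{2g}^1(K_\Sigma)$. Hence $F_{2g-1}^\ep(K_\Sigma)=0$, and Lemma \ref{monotone} gives the result for all $e\geq 2g-1$.

In cases (2) and (3) we may assume that $\Sigma$ is non-orientable. Indeed, a connected sum with a projective plane of Euler number $2$ in a small ball changes neither $e-2h$ nor $\ep$. By Proposition \ref{base-rp}, the map $H_2^0(K_{\RP^2})$ is onto. Hence $H_{2h}^0(K_\Sigma)$ is onto, and $F^1_{2h-1}(K_\Sigma)=0$. By Lemma \ref{monotone}, $F_e^1(K_\Sigma)=0$ for $e\geq2h-1$, and $F_e^0(K_\Sigma)=0$ for $e\geq 2h+1$.
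\end{proof}

For a knot $K\subset S^3$, put $D_n=\dim\Is(S^3_n(K);\F)$. Reading superscripts mod $2$, the exact triangle gives
\begin{equation}\label{eq:step}
D_{n+1}=\begin{cases}D_n+1&\text{if }F_n^{\,n}(K)=0,\\ D_n-1&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Corollary \ref{genus}]
Put $k=\nu^\#_\F(K)$. By \eqref{eq:LY}, we have $D_{k-1}=D_{k+1}$, and $D_{n+1}<D_n$ for $n+1<k$. The trace of $n$-surgery contains a surface of genus $g$ and square $n$ that meets the cocore once.

If $\operatorname{char}\F\neq2$, then Theorem \ref{adjunction}(1) shows that $D_n$ is strictly increasing for $n\geq2g-1$. So $k\leq 2g-1$. If $\F=\F_2$, then Theorem \ref{adjunction}(3) gives $D_{4g}>D_{4g-1}$, so $k\leq4g$. Mirroring $K$ changes the sign of $k$, by \eqref{eq:LY} and duality, and this gives the lower bounds.
\end{proof}

\section{Proof of Theorem \ref{main} without gradings}\label{sec:dim}
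In this section we show that the homology over $\F$ has the same size as the homology over $\C$. The latter is given by the following theorem.

\begin{theorem}[\cite{LPS}, {\cite[Theorem 1.18]{BS-conc}}]\label{complex}
Let $K$ be a non-trivial L-space knot over $\C$, and put $N=2g(K)-1$. Then $\dim\Is(S^3_{p/q}(K);\C)=qN+|p-qN|$ for all $p/q\in\Q$.
\end{theorem}

Recall that a non-integral slope $p/q\in(n,n+1)$ has two \emph{parents} $p_1/q_1<p_2/q_2$ in $[n,n+1]$. They satisfy $(p,q)=(p_1+p_2,q_1+q_2)$, and the three slopes are at pairwise distance one.

\begin{proposition}\label{dims}
Under the hypotheses of Theorem \ref{main}, $K$ is an L-space knot over $\C$, and for every $r\in\Q$ the polynomial $P(S^3_r(K))$ is the same over $\F$ as over $\C$.
\end{proposition}
\begin{proof}
By the universal coefficient theorem, $\dim\Is(Y;\F)\geq\dim\Is(Y;\C)$, and the same holds in each degree. So $K$ is an L-space knot over $\C$, and it suffices to prove that
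\begin{equation}\label{eq:upper}
\dim\Is(S^3_{p/q}(K);\F)\leq qN+|p-qN|.
\end{equation}

First, $D_n=n$ for all large $n$. If the given L-space slope is an integer, this follows from \eqref{eq:step} and the bound $D_n\geq n$. If it is not, then \eqref{eq:LY} at that slope gives $r_\F(K)\leq\nu^\#_\F(K)$, and then \eqref{eq:LY} gives $D_n\leq n$ for large $n$.

By Theorem \ref{adjunction}(1), we have $F_n^{\,n}(K)=0$ for all $n\geq N$. Descending with \eqref{eq:step}, we obtain $D_n=n$ for $n\geq N$, and then $D_n\leq 2N-n$ for $n\leq N$. This is \eqref{eq:upper} for $q=1$.

The right side of \eqref{eq:upper} is linear in $(p,q)$ as $p/q$ ranges over an interval $[n,n+1]$. By the exact triangle, the left side is at most the sum of its values at the two parents. So \eqref{eq:upper} follows by induction on $q$.
\end{proof}

\section{Mod 4 gradings of the surgeries}\label{sec:mod4}
We now finish the proof of Theorem \ref{main}. By Proposition \ref{dims} we may take $\F=\C$. Let $K$ be a non-trivial L-space knot of genus $g$. Write $P_r=P(S^3_r(K))$ and $A=P_N$. Since $S^3_N(K)$ is an L-space, $A$ involves only even powers of $t$. We first express the integral surgeries in terms of $A$, as in \cite[Section 5]{LPS}.

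\begin{lemma}\label{integers}
For $n\in\Z$,
\[
P_n=\begin{cases} t^3A+[N-n] & n<0,\\ t^2A+t^3[N] & n=0,\\ A+t\,[N-n] & 0<n\leq N,\\ A+[n-N] & n\geq N.\end{cases}
\]
\end{lemma}
\begin{proof}
By Theorem \ref{complex} and \eqref{eq:step}, the map $F_n^{\,n}(K)$ is zero for $n\geq N$ and injective for $n<N$. So each triangle for $(\infty,n,n+1)$ is a short exact sequence. With the degrees from Lemma \ref{degrees}(a), we get
\begin{gather*}
P_{n+1}=P_n+t^{2n+2}\quad(n\geq N),\qquad P_n=P_{n+1}+t^{2n+1}\quad(0<n<N),\\
P_0=t^2P_1+t^3,\qquad P_{-1}=tP_0+t^2,\qquad P_n=P_{n+1}+t^{2n}\quad(n\leq-2).
\end{gather*}
Since $N$ is odd, these recursions give the stated values.
\end{proof}

These triangles do not determine $A$. To find it we pass to Floer's groups; compare \cite[Section 10]{BS-concII}.

\begin{lemma}\label{parity}
The group $I(S^3_{-1}(K))$ is supported in a single mod $2$ grading, which is the same for all non-trivial L-space knots $K$.
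\end{lemma}
\begin{proof}
Let $V=I(S^3_0(K))_{\mu_K}$ and $y=\mu(\mathrm{pt})$. By Theorems \ref{triangle} and \ref{complex},
\[
\dim\Is(S^3_0(K),\mu_K)\leq 1+\dim\Is(S^3_1(K))=2N.
\]
As $y$ is invertible of degree $4$, Theorem \ref{scaduto}(2) shows that $\ker(y^2-4)\subset V$ has dimension at most $2N$. Consider the involution of $V$ that is $+1$ in four consecutive gradings and $-1$ in the other four. It preserves the mod $2$ grading and anticommutes with $y$, so it exchanges the generalized $\pm2$-eigenspaces $V^\pm$ of $y$. In particular,
\begin{equation}\label{eq:kernel}
\dim\ker(y-2)\leq N.
\end{equation}

Let $\widehat\Sigma$ be a capped-off Seifert surface of genus $g$. By \cite[Corollary 7.2]{KM-excision}, we have $V=V^+\oplus V^-$ and $V^+=\bigoplus_{|j|<g}V_j$, where $V_j$ is the generalized $2j$-eigenspace of $\mu(\widehat\Sigma)$ on $V^+$. Lim \cite[Corollary 1.2]{Lim} proved that, in his convention for the mod $2$ grading,
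\[
\sum_j\chi(V_j)\,x^j=\frac{\Delta_K(x)-1}{x-2+x^{-1}}.
\]
Here $\Delta_K(x)=\sum a_lx^l$ is symmetric and $\Delta_K(1)=1$. Equivalently,
\[
\chi(V_j)=\sum_{k>|j|}\ \sum_{l\geq k}a_l .
\]
The knot $K$ is fibered \cite{BS-lspace}, so $\Delta_K$ has degree $g$. Its non-zero coefficients are $\pm1$ and alternate in sign \cite[Theorem 1.9]{LY-large}. Hence each inner sum is $0$ or $1$, and the one with $k=g$ is $1$. So $\chi(V_j)>0$ for each of the $N$ values of $j$.

Each $V_j$ is therefore non-zero, and $y-2$ acts on it nilpotently. By \eqref{eq:kernel}, the kernel of $y-2$ on each $V_j$ has dimension exactly one. Since $y-2$ preserves the mod $2$ grading, $V_j$ lies in a single mod $2$ grading. This grading is even because $\chi(V_j)>0$. Thus $V$ is supported in even gradings.

Finally, $I(S^3)=0$, so Floer's exact triangle \cite{BD} gives an isomorphism $I(S^3_{-1}(K))\cong V$. Its mod $2$ degree is determined by the homology of the cobordism and of its ends, and so does not depend on $K$.
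\end{proof}

\begin{proposition}\label{A}
$A=[N]$.
\end{proposition}
\begin{proof}
By Lemma \ref{integers} and Theorem \ref{scaduto}(1),
\[
[N+1]+t^3A=P_{-1}=1+(1+t^3)Q.
\]
By Lemma \ref{parity}, either $Q$ involves only even powers of $t$ for every $K$, or it involves only odd powers for every $K$. Note that $[N+1]-1=t^2[N]$, and compare even and odd parts.

In the first case, $A=Q=t^2[N]$. For the right-handed trefoil this says that the Poincar\'e sphere has $P=t^2$, contrary to Theorem \ref{scaduto}(3). So the second case holds. Then $Q=t^3A$ and $t^3Q=t^2[N]$, which gives $A=[N]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For integral slopes the formula follows from Lemma \ref{integers} and Proposition \ref{A}, since $[N]+[n-N]=1+[n-1]$ for odd $N$. We continue by induction on $q$.

Let $r=p/q\in(n,n+1)$ have parents $r_1=p_1/q_1<r_2=p_2/q_2$. By Theorem \ref{complex}, the dimension at $r$ is the sum of the dimensions at $r_1$ and $r_2$. So the triangle is a short exact sequence
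\[
0\to\Is(S^3_{r_1}(K))\to\Is(S^3_r(K))\to\Is(S^3_{r_2}(K))\to0.
\]
By Lemma \ref{degrees}(a), both cobordisms have $d=0$, except that the first has $d=-2$ if $r_1=0$, and the second has $d=-1$ if $r_2=0$. Hence
\begin{equation}\label{eq:farey}
P_r=t^{2pp_1}P'_{r_1}+t^{2pp_2}P'_{r_2}.
\end{equation}
Here $P'_s=P_s$ for $s\neq0$, while
\[
P'_0=t^2P_0=[N]+t[N]\ \text{ if } n=0,\qquad P'_0=tP_0=[N]+t^3[N]\ \text{ if } n=-1.
\]
These are the values at $0/1$ of the third and first lines of \eqref{eq:main}. So one line of \eqref{eq:main} gives $P'_{r_1}$, $P'_{r_2}$ and the claimed value of $P_r$. It remains to check that this line satisfies \eqref{eq:farey}, and we may do so at the fourth roots of unity.

At $t=\pm1$, each of the first, third and fourth lines is linear in $(p,q)$, and \eqref{eq:farey} holds. At $t=\pm i$, equation \eqref{eq:farey} says that the value at the slope with even numerator is the sum of the other two values. The three slopes represent the classes $(1,1)$, $(1,0)$ and $(0,1)$ mod $2$, and $[k]$ evaluates to $1$ for odd $k$ and to $0$ for even $k$. On these three classes, the first, third and fourth lines take the values
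\[
(t^3,\ 1,\ 1+t^3),\qquad(1,\ t,\ 1+t),\qquad(1,\ 1,\ 2)
\]
respectively. In each case the last entry is the sum of the first two.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integral}]
Theorem \ref{main} applies over $\Q$ and over $\F_\ell$ for every odd prime $\ell$. So $\Is(S^3_r(K);\Z)$ has no odd torsion, and the first claim follows. For $p\neq0$, the Heegaard Floer surgery formula shows that $\HFhat(S^3_{p/q}(K))$ has dimension $qN+|p-qN|$ over every field \cite[Proposition 9.6]{OS-rational}. So it is free of that rank. Both theories have Euler characteristic $|p|$, which gives the graded isomorphism.
\end{proof}

\section{Torus Knots in Characteristic Two}\label{sec:two}
In this section $\F=\F_2$. Write $J_{a,b}$ for the cable of $J$ that winds $a$ times along the Seifert longitude and $b$ times along the meridian. Theorem \ref{torus} is the case $i=1$ of the following result.

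\begin{theorem}\label{cables}
Let $K_0=U$ and $M_0=0$. For $i\geq1$, choose coprime integers $a_i\geq1$ and $b_i>a_iM_{i-1}$, and put
\[
K_i=(K_{i-1})_{a_i,b_i},\qquad M_i=a_ib_i-o(a_i,\,b_i-a_iM_{i-1}).
\]
Then \eqref{eq:two} holds for $K=K_i$ and $M=M_i$.
\end{theorem}

Algebraic knots are iterated cables with $b_1>0$ and $b_i>a_ia_{i-1}b_{i-1}$. Since $M_{i-1}\leq a_{i-1}b_{i-1}$, the theorem covers all of them.

We will bound $M$ on one side by full twists and on the other by M\"obius bands. The bands are Batson's pinch moves \cite{Batson}, whose combinatorics goes back to \cite{BW}; see also \cite{JVC}. Ballinger proved inequalities of both kinds for an invariant from Khovanov homology \cite{Ballinger}, and for $\upsilon$ see \cite{OSS,BDu}. In fact the recursion of \cite{FK} shows that $ab-o(a,b)=-4\upsilon(T_{a,b})$.

For $K\subset S^3$ put $x_n^\ep(K)=F_n^\ep(K)(1)$. Let $\overline K$ be the mirror of $K$. By duality, $H_n^\ep(K)$ is the transpose of $F_{-n}^\ep(\overline K)$. So Lemma \ref{zero-onto} says that
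\begin{equation}\label{eq:dual}
x_n^\ep(K)=0\iff x_{-n-1}^{\ep+1}(\overline K)\neq0.
\end{equation}
By Theorem \ref{adjunction}, $x^\ep_n(K)=0$ for $n\gg0$, and then \eqref{eq:dual} gives $x^\ep_n(K)\neq0$ for $n\ll0$. By Lemma \ref{monotone}, there is an integer $m(K)$ such that
\[
x_n^0(K)\neq0\iff n\leq m(K).
\]
Since $x_0^0(U)=v_-$ and $x_1^0(U)=0$, we have $m(U)=0$. The first part of the next lemma uses the mod $4$ grading to tell two bundles apart, an idea that also appears in \cite{LY-fields}. The second part follows \cite{BS-conc}.

\begin{lemma}\label{m}
The invariant $m$ has the following properties.
\begin{enumerate}
\item $m(K)$ is even.
\item $m$ is a concordance invariant, and $m(K\#K')\geq m(K)+m(K')$.
\item If $k\leq m(J)$ and $a\geq1$, then $m(J_{a,c+ak})\geq a^2k+m(T_{a,c})$ for all $c$ coprime to $a$.
\item Suppose that $K$ bounds a M\"obius band in $B^4$, and that a nowhere zero normal vector field on the band gives $K$ the framing $s$. Then $m(K)\geq s-2$.
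\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, traces include their $0$-handles, and $\Sigma_n$ generates $H_2(X_n)$.

(1) Suppose that $n$ is odd and $x_n^0\neq0$. The kernel of the map $G:\Is(S^3_n(K))\to\Is(S^3_{n+1}(K))$ in the triangle with trivial bundles is spanned by $x_n^1$. By \eqref{eq:degree}, the degrees of $x_n^0$ and $x_n^1$ differ by $2$. So $G(x_n^0)\neq0$.

The element $G(x_n^0)$ is a relative invariant of $X_{n+1}\#\CPbar$, in which $\Sigma_n=\Sigma_{n+1}-E$. The bundle that defines $G(x_n^1)$ is non-trivial on both $\Sigma_n$ and $E$. Passing from $x_n^1$ to $x_n^0$ adds $\Sigma_n$ to $\nu$, which makes the bundle trivial on both, and hence trivial. By Lemma \ref{embed}, $x_{n+1}^0\neq0$.

(2) The $n$-traces of concordant knots embed in each other, so Lemma \ref{embed} gives the invariance. For $n=m(K)$ and $n'=m(K')$, the relative invariant of $X_n(K)\natural X_{n'}(K')$ is non-zero by the K\"unneth formula. After a handle slide, this manifold contains $X_{n+n'}(K\#K')$.

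(3) For $n=m(T_{a,c})$, the relative invariant of $X_k(J)\natural X_n(T_{a,c})$ is likewise non-zero. Present $T_{a,c}$ as a closed $a$-braid and slide its $a$ strands over $J$. The result is $J_{a,c+ak}$ with framing $n+a^2k$, and Lemma \ref{embed} applies.

(4) Capping off the mirrored band gives a projective plane of Euler number $n+s$ in $X_n(\overline K)$, which meets the cocore once. By Theorem \ref{adjunction}(3), $x^1_{1-s}(\overline K)=0$. By \eqref{eq:dual}, $x^0_{s-2}(K)\neq0$.
\end{proof}

\begin{proposition}\label{m-cable}
Suppose that $m(J)=-m(\overline J)=M'$. Let $K=J_{a,b}$, where $a\geq 1$ and $c=b-aM'>0$. Then
\[
m(K)=-m(\overline K)=ab-o(a,c).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{m}(2), we have $m(K)+m(\overline K)\leq0$. So it suffices to prove the two inequalities $m(\overline K)\geq o(a,c)-ab$ and $m(K)\geq ab-o(a,c)$.

For the first, apply Lemma \ref{m}(3) to the unknot with $k=-1$. For all coprime $a'\geq1$ and $c'\geq0$, this gives
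\[
m(T_{a',-c'-a'})\geq m(T_{a',-c'})-(a')^2.
\]
When $a'$ is odd we may add $1$ to the right side, because $m$ takes even values. Comparing with \eqref{eq:o} and following the Euclidean algorithm, we obtain $m(T_{a,-c})\geq o(a,c)-ac$. Now apply Lemma \ref{m}(3) to $\overline J$ with $k=-M'$:
\[
m(\overline K)\geq -a^2M'+o(a,c)-ac=o(a,c)-ab.
\]

For the second, use the $M'$-framed longitude and the meridian as a basis of $H_1$ of the boundary torus of a neighborhood of $J$. For a primitive vector $w=(w_1,w_2)$ with non-negative entries, let $C_w$ be the curve on this torus in the class $w$. The torus gives it the framing $s_w=w_1(w_2+w_1M')$. Put $\delta(w)=s_w-m(C_w)$. We claim that
\begin{equation}\label{eq:delta}
\delta(w)\leq o(w).
\end{equation}
For $w=(a,c)$ this is the inequality we want.

For $w=(1,0)$, $(0,1)$ and $(1,1)$, the knot $C_w$ is $J$, $U$ and $J$, and both sides of \eqref{eq:delta} equal $0$, $0$ and $1$. Every other $w$ is obtained from $(1,2)$ by a sequence of the linear moves $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,y+x)$. Let $u$ and $v$ be the images of $(1,0)$ and $(0,1)$ under the same sequence. Then $u,v$ is a basis with non-negative entries, and $w=u+2v$. The images of $(1,2)$ and $(1,0)$ agree mod $2$ at every stage, so \eqref{eq:o} gives
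\[
o(w)-o(u)=o(1,2)-o(1,0)=2.
\]

On a torus, the curves of classes $(1,0)$ and $(1,2)$ differ by one non-orientable band move. So the same is true of $C_u$ and $C_w$. The move gives a twice-punctured projective plane in $T^2\times[0,1]\subset S^3\times[0,1]$. The normal direction to $T^2$ is a nowhere zero normal field on this surface, and it induces the framings $s_u$ and $s_w$. Remove from $S^3\times[0,1]$ a neighborhood of a vertical arc on the surface. This shows that $\overline{C}_u\#C_w$ bounds a M\"obius band in $B^4$ with framing $s_w-s_u$. With suitable orientations, $C_w$ is concordant to $C_u\#\overline{C}_u\#C_w$. Parts (2) and (4) of Lemma \ref{m} now give
\[
m(C_w)\geq m(C_u)+s_w-s_u-2,
\]
that is, $\delta(w)\leq\delta(u)+2$. So \eqref{eq:delta} follows by induction on $w_1+w_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cables}]
By Proposition \ref{m-cable} and induction, $m(K_i)=-m(\overline K_i)=M_i$ for all $i$. Formula \eqref{eq:two} holds for the unknot. Assume that it holds for $J=K_{i-1}$, and drop the index $i$. Then $M$ is even, and by \eqref{eq:dual},
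\[
x_n^0(K)\neq0\iff n\leq M,\qquad x_n^1(K)\neq0\iff n\leq M-2.
\]
By \eqref{eq:step}, we have $D_{n+1}=D_n+1$ for $n=M-1$ and for $n>M$, and $D_{n+1}=D_n-1$ for all other $n$.

The surgery $S^3_{ab}(K)$ is the connected sum of $S^3_{b/a}(J)$ and a lens space of order $a$ \cite{Gordon}. Since $b/a>M_{i-1}$, the inductive hypothesis and the K\"unneth formula give $D_{ab}=ab$. As $ab>M$, it follows that
\[
D_n=n\quad(n>M),\qquad D_M=M+2,\qquad D_n=2M-n\quad(n<M).
\]
This is \eqref{eq:two} for integral slopes. Comparing with \eqref{eq:LY} for $|n|\gg0$ gives $r_{\F_2}(K)=\nu^\#_{\F_2}(K)=M$, and \eqref{eq:LY} then gives the remaining slopes.
\end{proof}

For the right-handed trefoil we have $M=4$, so the Poincar\'e sphere has $\dim\Is=7$ over $\F_2$. This recovers the $2$-torsion found in \cite{Bhat}, and it agrees with the computation for the trefoil in \cite{GME}, which was made by different means.

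\end{document}
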